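\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\operatorname{Tr}}
\def\dd{\text{d}}
\def\hc{\text{h.c.}}

\begin{document}

\title{Resonantly modulated lattices: engineering the effective Hamiltonian to arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Resonant on-site modulations produce artificial magnetic fields in lattices whose bare tunneling is real and always on. The desired Hamiltonian is obtained only as the first term of an expansion in the inverse driving frequency $1/\omega$. Here, we study how far the other terms can be removed by shaping the modulation. For non-interacting particles, we prove that the exact Floquet Hamiltonian of an infinite square lattice can be made to coincide with a prescribed hopping matrix at all distances up to $p$, at a cost that is polynomial in $p$. Any flux pattern is then realized with relative error $\varepsilon$ using amplitudes and frequencies that are only polylogarithmic in $1/\varepsilon$. For a Hubbard interaction that is small compared with $\omega$, we derive an exact sum rule, which shows that every modulation generating a flux leaves an error of order $1/\omega^2$. This barrier disappears when the interaction is itself resonant with a harmonic of the drive. The Hubbard model with any rational flux can then be realized to arbitrary order in $1/\omega$, for all system sizes, with an effective tunneling amplitude that does not decrease with the order.
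\end{abstract}

\maketitle

\section{Introduction}

A static energy offset suppresses the tunneling between two lattice sites, and a resonant modulation restores it with an adjustable phase \cite{Kolovsky,Bermudez}. This mechanism underlies the realizations of the Harper-Hofstadter model in optical lattices \cite{Aidelsburger13,Miyake,Aidelsburger15} and superconducting arrays \cite{Rosen}, as well as the preparation of a two-atom Laughlin state \cite{Leonard}. Its appeal is that only on-site energies need to be controlled.

The general theory of such schemes was given by Goldman, Dalibard, Aidelsburger and Cooper \cite{GDAC}. They removed the terms that diverge with the driving frequency $\omega$ by a unitary transformation, and obtained the effective Hamiltonian and the micro-motion as series in $1/\omega$. The Harper-Hofstadter model appears as the leading term. Higher orders are now well understood \cite{GD,Eckardt,Mikami}, and a system with bounded local terms is known to conserve a truncated effective Hamiltonian for exponentially long times \cite{Kuwahara,Abanin}. However, this Hamiltonian differs from the intended model by powers of $1/\omega$. The corrections include interactions between neighboring sites and pair tunneling \cite{Anisimovas,Raciunas}, which can destabilize fractional Chern insulators \cite{Anisimovas}.

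In this work, we address the inverse problem. We keep the setting of Ref.~\cite{GDAC}, with fixed bare tunneling and bounded on-site potentials, and ask how accurately a \emph{prescribed} Hamiltonian can be produced. The answer depends on the interaction strength $U$.
\begin{itemize}
\item For $U=0$, the error can be reduced to order $\omega^{-p}$ at a cost polynomial in $p$. Optimizing over $p$ gives an error that is a stretched exponential in the largest energy scale of the drive, in operator norm on the infinite lattice.
\item For $0<|U|\ll\omega$, the best possible order is exactly two. The obstruction is spectral, so it cannot be absorbed into the micro-motion.
\item For $U=\ell\omega+U_\star$, with $\ell$ a large enough integer, every order can be reached again. The effective model is a pure Hubbard model with interaction $U_\star$ and the prescribed flux.
\end{itemize}

Section~\ref{s:frame} defines the problem and discusses related methods. Section~\ref{s:local} shows how resonant modulations address individual links. The three results above are stated precisely and proved in Sections~\ref{s:free}, \ref{s:sum} and \ref{s:res}, respectively. Section~\ref{s:concl} discusses their limitations, and the Appendix contains two error estimates.

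\section{General framework}\label{s:frame}

We set $\hbar=1$ and consider a square lattice with sites $x=(m,n)$, graph distance $|x-y|$, and links $b=(x,y)$ oriented along the axes. The Hamiltonian is
\begin{align}
&\hat H(t)=J\hat h[1]+U\hat D+\sum_xV_x(t)\,\hat n_x ,\label{ham}\\
&\hat h[u]=-\sum_b\big(u_b\hat B_b+\hc\big),\quad \hat D=\frac12\sum_x\hat n_x(\hat n_x-1),\notag
\end{align}
where $J>0$ and $\hat B_b=\sum_\sigma\hat a^\dagger_{x\sigma}\hat a_{y\sigma}$. The particles are spinless bosons, spinless fermions or spin-$1/2$ fermions.

The potentials $V_x(t)$ are real, bounded and periodic, with period $T=2\pi/\omega$. We call the modulation \emph{resonant} if the time average of each $V_x$ is an integer multiple of $\omega$; these averages form the static superlattice. We say that it has \emph{size} $K$ if $|V_x(t)|\le K\omega$ and if it only contains harmonics $j\omega$ with $|j|\le K$. Thus $K\omega$ bounds both the amplitude and the bandwidth. The \emph{waveform} is $V_x/\omega$, viewed as a function of $\tau=t/T$.

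Following Ref.~\cite{GDAC}, we remove the potentials with
\be
\hat R(t)=\exp\Big[i\sum_x\chi_x(t)\hat n_x\Big],\quad \chi_x(t)=\int_0^tV_x(t')\,\dd t' .
\ee
The resonance condition gives $\hat R(T)=1$, and the transformed Hamiltonian is
\be
\hat{\mathcal H}(t)=J\hat h[w(t)]+U\hat D,\qquad w_b=e^{i(\chi_x-\chi_y)} .\label{rot}
\ee
The evolution operator over one period, $\hat{\mathcal U}(T)=e^{-iT\hat H_{\rm F}}$, is the same in both frames. The Floquet Hamiltonian $\hat H_{\rm F}$ is related to the effective Hamiltonian of Ref.~\cite{GDAC} by conjugation with the initial kick. Our aim is to bring it close to a given target $\hat H_\star$.

Two features of Eq.~\eqref{rot} make this difficult. No link is ever switched off, since $|w_b|=1$ at all times. Moreover, $\hat D$ commutes with all the potentials, so they cannot reverse it or average it out.

Throughout, a bar denotes a time average, $\|\cdot\|$ is the operator norm, and $c,C$ are positive constants whose values may change from line to line.

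\subsection*{Comparison with existing methods}

Bookatz, Wocjan and Viola \cite{Bookatz} constructed simulation schemes of first and second order with bounded controls. Arbitrary order is reached by Suzuki's product formulas \cite{Suzuki} and by concatenated corrected gates \cite{KLV}, through recursions whose length is at least exponential in the order. Kim and Marvian \cite{Kim} recently obtained high-order simulation with pulses of finite width. Local control of fermionic tunneling was studied in Ref.~\cite{Kum}, where pulse-duration errors are treated at first order. Onorati \emph{et al.} \cite{Onorati} proved a universality theorem for drives in which the couplings themselves are modulated. Waveforms can also be optimized for a given system \cite{Verdeny,ChenCory,Wang}.

The existence of high-order control sequences is therefore not new in itself. To our knowledge, these works do not give a polynomial cost for an infinite lattice with permanent tunneling. Nor do they settle which orders are attainable when an interaction commutes with all the controls.

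\section{Local addressing of the tunneling}\label{s:local}

We first show that on-site modulations imitate, on time average, links that are controlled one by one.

\emph{Lemma 1. Let $u_b(\tau)$ be piecewise continuous on $[0,1]$, with $|u_b|\le1/10$, and let $0<\delta<1$. There is a resonant modulation of size $K\le C\delta^{-2}$ such that}
\be
\Big|\int_0^\tau(w_b-u_b)\,\dd\tau'\Big|\le\delta\quad\text{for all }b,\tau .\label{weak}
\ee
\emph{The waveform at a site is a continuous function of finitely many time integrals of the $u_b$ on the adjacent links. The construction commutes with translations by $(4\mathbb Z)^2$.}

\subsection{The elementary window}

The links split into four columnar dimer coverings: horizontal or vertical, starting from an even or an odd coordinate. In each covering, we color the dimers $\varsigma_b\in\{0,1\}$ as a checkerboard, so that adjacent dimers have opposite colors. Consider a time window parametrized by $\varphi\in[0,2\pi]$. On each dimer $b=(x,y)$ of one covering, we choose
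\be
\chi_y=\varsigma_b\varphi,\quad \chi_x=(\varsigma_b-2)\varphi+\text{Im}\big[z_b(e^{2i\varphi}-1)\big]\label{window}
\ee
modulo $2\pi$, where $|z_b|\le1$. This describes a superlattice with a single-harmonic modulation. All the phases vanish modulo $2\pi$ at both ends of the window.

A link between two dimers has an odd offset. It obeys $w(\varphi+\pi)=-w(\varphi)$, so its average is exactly zero. On the dimer itself, with $z_b=re^{i\alpha}$, the average is given by the Bessel renormalization used in Ref.~\cite{GDAC},
\be
\frac1{2\pi}\int_0^{2\pi}w_b\,\dd\varphi=\mathcal J_1(r)\,e^{i(\alpha-r\sin\alpha)} .\label{bessel}
\ee
For $r\le1$, both $\mathcal J_1(r)$ and $\alpha-r\sin\alpha$ are strictly increasing. Hence Eq.~\eqref{bessel} maps the unit disk homeomorphically onto the disk of radius $\mathcal J_1(1)>2/5$.

\subsection{The full modulation}

Divide the period into $M$ equal intervals, and each interval into four windows, one per covering. In the window that addresses $b$, choose $z_b$ so that Eq.~\eqref{bessel} equals four times the mean of $u_b$ over the interval. The integral in Eq.~\eqref{weak} then vanishes at the ends of the intervals, and is at most $2/M$ in between. The modulation is resonant, and $|\partial_\varphi\chi_x|\le4$ gives $|V_x|\le16M\omega$.

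To limit the bandwidth, we convolve $V_x$ with a Jackson kernel \cite{DeVore}. This is a non-negative trigonometric polynomial in $\tau$, of degree at most $K$, with unit integral and first absolute moment at most $C/K$. The convolution preserves the time average and the bound on $|V_x|$. It changes $\chi_x$ by at most $CM/K$. With $K=16M^2$, the total error in Eq.~\eqref{weak} is at most $C/M$, which proves Lemma~1.

The following averaging estimate, proved in the Appendix, turns Eq.~\eqref{weak} into a statement about evolutions.

\emph{Lemma 2. In a unital Banach algebra with norm $|\cdot|$, let $\partial_\tau W=f_0W$ and $\partial_\tau Z=f_1Z$, with $W(0)=Z(0)=1$. Suppose that, on $[0,1]$ and for some $a\ge1$,}
\be
|f_0|,|f_1|\le a,\quad |W^{\pm1}|\le\beta,\quad \Big|\int_0^\tau(f_1-f_0)\Big|\le a\delta .\notag
\ee
\emph{If $6a^2\beta^2\delta\le1$, then $|W^{-1}Z-1|\le6a^2\beta^2\delta$.}

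\section{Non-interacting particles: arbitrary order at polynomial cost}\label{s:free}

\subsection{The exact Floquet Hamiltonian}

For $U=0$ it suffices to consider one particle, which we place on the infinite lattice. Operators are then matrices $X_{xy}$, written without hats. For $0<q<1$ we use the weighted norm
\be
\|X\|_q=\max\Big\{\sup_x\sum_y\frac{|X_{xy}|}{q^{|x-y|}},\ \sup_y\sum_x\frac{|X_{xy}|}{q^{|x-y|}}\Big\},
\ee
which is submultiplicative and invariant under $X\to X^\dagger$. Let $\Pi_p$ delete all the entries with $|x-y|>p$. This does not increase $\|X\|_q$, and the Schur test gives
\be
\|X-\Pi_pX\|\le q^{p+1}\|X\|_q .\label{tail}
\ee

\emph{Theorem 1. Fix $q_0<1$. There are constants $c,C$, depending only on $q_0$, with the following property. For an integer $p\ge1$, set}
\be
L=24p(p+1)^2,\quad \rho=c\,p^{-4},\quad q=\frac{JT}{20L}.\label{param}
\ee
\emph{Suppose that $q\le q_0$, and let $H_\star$ be any Hermitian matrix with $T\|H_\star\|_q\le\rho/2$. Then there is a resonant modulation of size $K\le Cp^{28}$, supplemented by static on-site detunings $|d_x|\le\rho/T$, for which}
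\begin{align}
&(H_{\rm F})_{xy}=(H_\star)_{xy}\quad\text{whenever }|x-y|\le p,\label{exact}\\
&T\,\|H_{\rm F}-H_\star\|\le2\rho\,q^{p+1}.\label{freebound}
\end{align}

The target need not be periodic, and Eq.~\eqref{exact} involves no expansion in $1/\omega$. The idea of the proof is that averaging only has to be polynomially accurate, provided that its accuracy is measured in the weighted norm. A fixed-point argument then removes the errors at distances up to $p$, and the remaining ones are exponentially small by Eq.~\eqref{tail}. This requires a reference protocol whose weighted norm stays polynomial in $p$ at all times, which we now construct.

\subsection{A reference protocol with switchable links}

Let $\mathcal B$ be the set of anti-Hermitian matrices with $X=\Pi_pX$ and $\|X\|_q\le\rho$. Given $X\in\mathcal B$, with diagonal part $X_{\rm d}$, we look for switchable links that generate $X-X_{\rm d}$ to first order.

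A \emph{comb} rooted at the origin $o$ consists of the sites $(m,n)$ with $0\le m,n\le p$. The parent of a site $y=(m,n)\ne o$ is $y'=(m,n-1)$ if $n>0$, and $y'=(m-1,0)$ otherwise. The links $(y,y')$ form a tree, with one horizontal spine and $p+1$ vertical teeth. We sort these sites into $2p$ layers. For $1\le k\le p$, layer $k$ is the site $(k,0)$, and layer $p+k$ contains all the sites $(m,k)$. With $\sin\theta=q$, define
\be
A_k=\theta\!\!\sum_{y\in\text{layer }k}\!\!\big(|y\rangle\langle y'|-|y'\rangle\langle y|\big),\quad S_k=e^{A_k}\cdots e^{A_1},
\ee
and $S_0=1$. The links within one layer are disjoint.

Each link of the tree is used once. Hence at most one hopping history contributes to a given element of $S_k$, and every hop in it has modulus $q$. It follows that
\be
|(S_k)_{xy}|\le q^{|x-y|},\qquad \|S_k^{\pm1}\|_q\le(p+1)^2 .\label{combbound}
\ee
For $y$ in layer $k$ we have $S_{k-1}^\dagger|y\rangle=|y\rangle$, and we set $|\phi_y\rangle=S_{k-1}^\dagger|y'\rangle$. This real vector is supported on the spine and one tooth, that is, on at most $2p+1$ sites. The history leading from $o$ to $y'$ contains $|y|-1$ hops and at most one factor $\cos\theta$. Therefore
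\be
\big\||y\rangle\langle\phi_y|\big\|_q\le\frac{2p+1}{q},\quad \langle\phi_y|o\rangle\ge q^{|y|-1}\cos\theta .\label{phi}
\ee

Suppose that we wish to generate
\be
X_o=\sum_{y\ne o}\xi_y|y\rangle\langle o|-\hc,\qquad \sum_yq^{-|y|}|\xi_y|\le\rho .\label{Xo}
\ee
Just before each step $e^{A_k}$, we insert a step $e^{A_k'}$ with
\be
A'_k=\sum_{y\in\text{layer }k}\frac{\xi_y}{2\langle\phi_y|o\rangle}\,|y\rangle\langle y'|-\hc\label{Aprime}
\ee
We then run the unperturbed steps backwards. These $6p$ steps produce $e^{Y_{2p}}\cdots e^{Y_1}$, where $Y_k=S_{k-1}^\dagger A_k'S_{k-1}$ is given by Eq.~\eqref{Aprime} with $\langle y'|$ replaced by $\langle\phi_y|$. Equations~\eqref{phi} and \eqref{Xo} give $\sum_k\|Y_k\|_q\le Cp\rho$.

Next, we repeat the sequence with $\xi_y\to-\xi_y$, and with the signs of the links at $o$ reversed. This replaces $Y_k$ by $-\mathsf MY_k\mathsf M$, where $\mathsf M=1-2|o\rangle\langle o|$. All the components of $\phi_y$ cancel at first order, except the one at the root:
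\be
\sum_k\big(Y_k-\mathsf MY_k\mathsf M\big)=X_o .
\ee
The $12p$ steps thus produce $1+X_o+O(p^2\rho^2)$. Here and in the next subsection, error terms refer to $\|\cdot\|_q$.

Every pair of distinct sites at distance at most $p$ consists of the root and another site of a translated comb, with teeth pointing up or down. Assigning each pair to one such comb writes $X-X_{\rm d}$ as a sum of terms of the form \eqref{Xo}. Combs that have the same orientation, and whose roots agree modulo $p+1$, are disjoint and can be run in parallel. There are $2(p+1)^2$ such families, which gives the total of $L$ steps in Eq.~\eqref{param}.

Family $j$ produces the block-diagonal unitary $1+X_j+O(p^2\rho^2)$, where $\|X_j\|_q\le\rho$ and $\sum_jX_j=X-X_{\rm d}$. Let $W_X(\tau)$ denote the evolution when each step lasts $1/L$ in $\tau$. Multiplying the families, and using $p^2\rho\le1$, we find
\be
e^{X_{\rm d}}W_X(1)=1+X+O(p^4\rho^2).\label{ideal}
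\ee

All the rotation angles are at most $2q$ when $c$ is small. At any time, $W_X(\tau)$ is a product of four factors: a partial step, an operator $S_k$ or $\mathsf MS_k\mathsf M$ on each comb, a product of the near-identity exponentials above, and the completed families. The second factor obeys Eq.~\eqref{combbound}, and the others have bounded norm. Since $W_X$ is unitary,
\be
\|W_X(\tau)^{\pm1}\|_q\le Cp^2 .\label{poly}
\ee
Finally, $W_X$ is generated by a Hamiltonian $Jh[u(\tau)]$ with $|u_b|\le2qL/(JT)=1/10$.

\subsection{Returning to on-site modulations}

We fix the detunings by $X_{xx}=-iTd_x$ and include them in the rotating frame. Then $\mathcal U(T)=e^{X_{\rm d}}Z(1)$, where $Z$ is generated by the link amplitudes $w_be^{i(d_x-d_y)T\tau}$. We apply Lemma~1 to $u_be^{-i(d_x-d_y)T\tau}$. After an integration by parts, the amplitudes generating $Z$ and $W_X$ satisfy Eq.~\eqref{weak} with $3\delta$ in place of $\delta$.

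Both generators have weighted norm at most $a=4JT/q=80L$. Lemma~2 and Eq.~\eqref{poly} give $\|W_X^{-1}Z-1\|_q\le Cp^{10}\delta$. Together with Eq.~\eqref{ideal}, this shows that the Floquet operator $\mathcal U_X$ of the modulated lattice obeys
\be
\|\log\mathcal U_X-X\|_q\le C\big(p^4\rho^2+p^{10}\delta\big)\le\rho/2 .\label{close}
\ee
The last inequality holds if $c$ is small and $\delta$ is a small multiple of $\rho p^{-10}$. The size of the modulation is then $K\le C\delta^{-2}\le Cp^{28}$.

Now consider the map
\be
X\mapsto\Pi_p\big(X-\log\mathcal U_X-iTH_\star\big).\label{map}
\ee
It sends $\mathcal B$ into itself, by Eq.~\eqref{close} and the assumption on $H_\star$. The set $\mathcal B$ is convex, and it is compact for entrywise convergence. The map is continuous in this topology. Indeed, each waveform depends continuously on finitely many entries of $X$, and each element of each Dyson term involves finitely many sites. The Dyson series and the series of the logarithm converge uniformly on $\mathcal B$.

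By the Schauder-Tychonoff theorem, the map \eqref{map} has a fixed point. At this point $\Pi_p\log\mathcal U_X=-iT\Pi_pH_\star$, which is Eq.~\eqref{exact}. We also have $T\|H_{\rm F}-H_\star\|_q\le3\rho/2+\rho/2$, so that Eq.~\eqref{tail} gives Eq.~\eqref{freebound}. This proves Theorem~1.

If $H_\star$ is periodic, we may restrict $\mathcal B$ to matrices that are periodic under a common sublattice of the target and of the construction. The modulation is then periodic in space as well.

\subsection{Applications: flux patterns and flat Chern bands}

Let $H_\star=J_\star h[e^{i\phi}]$, with arbitrary Peierls phases $\phi_b$. This includes the Harper-Hofstadter model at any flux. Since $\|H_\star\|_q=4J_\star/q$, Theorem~1 applies with $J_\star=\rho J/(160L)$, which is of order $Jp^{-7}$. It gives
\be
\|H_{\rm F}-H_\star\|\le16\,J_\star\Big(\frac{JT}{20L}\Big)^{p}.
\ee
Take $JT=1$, for instance. A relative error $\varepsilon\le1/2$ then requires $p\le C\log(1/\varepsilon)$, and all the energy scales of the driven system are bounded by
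\be
K\omega\le Cp^{35}J_\star\le CJ_\star\log^{35}(1/\varepsilon).\label{polylog}
\ee
For comparison, a scheme of fixed order $p$ needs $\omega/J_\star\sim\varepsilon^{-1/p}$. A family of schemes whose cost is exponential in $p$ needs $\exp[c\sqrt{\log(1/\varepsilon)}]$ after optimization.

As a second example, let $P_0$ project onto the lowest Hofstadter band at flux $1/4$, whose gap-to-width ratio is about $7$ \cite{GDAC}. This band is isolated, so $P_0$ decays exponentially \cite{CT}, and $\|1-P_0\|_q$ is finite for some $q<1$. We fix this $q$, take $JT=20Lq$, and choose the flattened target
\be
H_\star=\Delta_{\rm gap}(1-P_0),\qquad T\Delta_{\rm gap}=\frac{\rho}{2\|1-P_0\|_q}.
\ee
By Eq.~\eqref{freebound}, the lower part of the Floquet spectrum has width at most $Cq^p\Delta_{\rm gap}$. For large $p$, it has the Chern number of $P_0$, because the gap stays open along the segment from $H_\star$ to $H_{\rm F}$. Since $K\omega\le Cp^{32}\Delta_{\rm gap}$, on-site modulations reach flatness ratios of at least $c\exp[c(K\omega/\Delta_{\rm gap})^{1/32}]$.

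\section{Off-resonant interactions: a second-order barrier}\label{s:sum}

The micro-motion is known to spread an on-site interaction over neighboring sites at order $1/\omega^2$ \cite{Eckardt,Anisimovas,Raciunas}. We now show that no choice of waveform or of frame removes this effect. The statement is analogous to the Sheng-Suzuki barrier for splitting methods with positive time steps \cite{Sheng,Suzuki}, which also survives conjugation \cite{Blanes}.

\subsection{A spectral signature of Hubbard models}

Consider a torus with $N_s$ sites and sides of length at least three. Let $\epsilon_i$ be the one-particle energies. Let $E_a$ be the energies of two bosons, or of two fermions in a spin singlet. In this two-particle space, $\hat D$ is a projector of rank $N_s$. We define
\begin{align}
&m_k=\frac1{N_s}\Big[\sum_aE_a^k-\sum_{i\le j}(\epsilon_i+\epsilon_j)^k\Big],\notag\\
&\mathcal S=m_1^2+\frac{4m_1}{N_s}\sum_i\epsilon_i-m_2 .\label{defS}
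\end{align}
Take a static Hubbard model, with any one-body term $\hat H_0$ and any uniform interaction $U'$. Since $\Tr(\hat H_0\hat D)=2\sum_i\epsilon_i$, we find $m_1=U'$ and $m_2=U'^2+4U'\sum_i\epsilon_i/N_s$. Thus $\mathcal S=0$ for every such model.

For the driven system, we evaluate $\mathcal S$ on the quasienergies in $(-\omega/2,\omega/2)$. The result involves the average reduction of the tunneling,
\be
\zeta=1-\frac1{2N_s}\sum_b|\bar w_b|^2 .
\ee

\emph{Theorem 2. Consider any resonant modulation with $|V_x|\le K\omega$ and any number of harmonics. Let $E_0=8J+|U|$. If $8E_0T\le\sqrt\zeta$, then}
\be
\mathcal S\ge\frac{\zeta^2\,U^2J^2}{8\,(K\omega+E_0)^2}.\label{barrier}
\ee
\emph{If the amplitudes $\bar w_b$ are nonzero and carry a flux $2\pi\Phi$ per plaquette, then $\zeta\ge\sin^2(\pi\Phi)/8$.}

\subsection{The sum rule}

We work with two particles in the frame \eqref{rot}, and vary $U$ at fixed modulation. Since $\|\hat{\mathcal H}\|\le E_0$, the eigenphases of the evolution move at speed at most $E_0$. Hence $\|\hat H_{\rm F}\|\le E_0$, and $\hat H_{\rm F}$ is smooth in $U$. Taking the determinant of the evolution gives $\Tr\hat H_{\rm F}=\overline{\Tr\hat{\mathcal H}}$, and likewise for one particle. Therefore $\sum_i\epsilon_i=0$ and $m_1=U$.

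We write the evolution as $\hat P(t)e^{-it\hat H_{\rm F}}$. The micro-motion $\hat P$ is periodic and obeys $\|\hat P-1\|\le2E_0T$. For a periodic operator $\hat A(t)$, let $\tilde A=\hat P^\dagger\hat A\hat P$. We also introduce
\be
\mathcal L=\partial_t+i[\hat H_{\rm F},\,\cdot\,],\qquad \hat Q=i\hat P^\dagger\partial_U\hat P .
\ee
Differentiating $\hat H_{\rm F}=\hat P^\dagger\hat{\mathcal H}\hat P-i\hat P^\dagger\partial_t\hat P$ and $\tilde D$ gives
\be
\partial_U\hat H_{\rm F}=\tilde D-\mathcal L\hat Q,\qquad \partial_U\tilde D=i[\hat Q,\tilde D].\label{dU}
\ee
For $\mathcal F(U)=\Tr\hat H_{\rm F}^2$, it follows that
\be
\tfrac12\mathcal F'=\overline{\Tr(\hat H_{\rm F}\tilde D)},\qquad \tfrac12\mathcal F''=N_s-\overline{\Tr(\tilde D\,\partial_t\hat Q)} .
\ee
At $U=0$, the micro-motion acts on each particle separately. Then $\Tr(\hat H_{\rm F}\tilde D)=2\sum_i\epsilon_i=0$, so that $\mathcal F'(0)=0$.

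The operator $\partial_U\hat H_{\rm F}$ does not depend on time. In the eigenbasis of $\hat H_{\rm F}$, the Fourier components $j\ne0$ of Eq.~\eqref{dU} therefore obey $\tilde D^{(j)}_{aa'}=i(j\omega+E_a-E_{a'})Q^{(j)}_{aa'}$. Using $N_sm_2=\mathcal F(U)-\mathcal F(0)$, we obtain the exact sum rule
\begin{align}
&\mathcal S=\frac{2U^2}{N_s}\int_0^1(1-s)\,\Theta(sU)\,\dd s,\label{sumrule}\\
&\Theta(U)=\sum_{j\ne0}\sum_{a,a'}\frac{j\omega}{j\omega+E_a-E_{a'}}\,\big|\tilde D^{(j)}_{aa'}\big|^2 .\notag
\end{align}
Every weight in $\Theta$ is at least $1/2$, because $|E_a-E_{a'}|<\omega$. The contributions of different harmonics thus cannot cancel.

\subsection{A lower bound on the micro-motion}

Let $\|A\|_2^2=\overline{\Tr A^\dagger A}$, and let $A_\sim=A-\bar A$ denote the oscillating part of $A$. We have just seen that $\Theta\ge\|\tilde D_\sim\|_2^2/2$. The estimates below hold for every interaction between $0$ and $U$.

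Consider the current $\hat I=i[\hat{\mathcal H},\hat D]$. Each link contributes four matrix elements to $\hat I$. They have modulus $\sqrt2J$ and are proportional to $w_b$ or $w_b^*$. Since $|\partial_tw_b|\le2K\omega$,
\begin{align}
&\|\hat I\|_2^2=16J^2N_s,\qquad \|\hat I_\sim\|_2^2=\zeta\|\hat I\|_2^2,\notag\\
&\|\partial_t\hat I\|_2\le2K\omega\|\hat I\|_2 .
\end{align}
Moreover $\|\tilde I-\hat I\|_2\le4E_0T\|\hat I\|_2$. The assumption of the theorem then gives $\|\tilde I_\sim\|_2\ge\frac12\sqrt\zeta\,\|\hat I\|_2$.

The equation of motion of $\hat P$ implies $\mathcal L\tilde A=\hat P^\dagger(\partial_t\hat A+i[\hat{\mathcal H},\hat A])\hat P$. Hence $\mathcal L\tilde D=\tilde I$ and $\|\mathcal L\tilde I\|_2\le2(K\omega+E_0)\|\hat I\|_2$. The map $\mathcal L$ is anti-Hermitian and commutes with time averaging, so the Cauchy-Schwarz inequality yields
\be
\|\tilde I_\sim\|_2^2\le\|\tilde D_\sim\|_2\,\|\mathcal L\tilde I\|_2 .
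\ee
Combining these bounds gives $\Theta\ge\zeta^2J^2N_s/[8(K\omega+E_0)^2]$. Inserting this in Eq.~\eqref{sumrule} proves Eq.~\eqref{barrier}.

It remains to relate $\zeta$ to the flux. The oriented product of the $w_b(t)$ around a plaquette is $1$, whereas that of the phases $\bar w_b/|\bar w_b|$ is $e^{2\pi i\Phi}$. Therefore
\be
4\sin^2(\pi\Phi)\le4\sum_{b\in\square}\overline{\Big|w_b-\frac{\bar w_b}{|\bar w_b|}\Big|^2}\le8\sum_{b\in\square}\big(1-|\bar w_b|^2\big).\notag
\ee
The mean of the right-hand side over plaquettes is $32\zeta$. This completes the proof of Theorem~2.

\subsection{The optimal order}

Fix the torus, $J$, $U\ne0$, $K$ and a non-integer $\Phi$, and allow the waveform to depend on $\omega$. The quantity $\mathcal S$ is a polynomial in the energies and vanishes for Hubbard models. By Eq.~\eqref{barrier}, the one- and two-particle quasienergies cannot all agree with those of any Hubbard model to within $o(\omega^{-2})$. This holds even if the hopping and interaction of that model are adjusted freely.

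Second order is attained. Given target amplitudes $|u_b|\le1/10$, apply the four windows \eqref{window} during the first half of the period, and continue with $\chi_x(T-t)=\chi_x(t)$. The average of $\hat{\mathcal H}$ is then exactly $J\hat h[u]+U\hat D$. The correction of order $1/\omega$ vanishes by time symmetry, as in Ref.~\cite{Bookatz}.

\section{Resonant interactions: Hubbard models to arbitrary order}\label{s:res}

The positivity of $\Theta$ relied on $|U|\ll\omega$. Since $\hat D$ has integer eigenvalues, we may instead treat it like a superlattice, and set
\be
U=\ell\omega+U_\star,\qquad |U_\star|\le\omega/2 .\label{resU}
\ee
At leading order, such a resonance is known to leave the interaction $U_\star$, together with density-dependent tunneling \cite{Bukov,Gorg}. For special driving amplitudes, the leading term is again a Hubbard model \cite{Herrmann}. We show that the resonance also allows one to cancel the higher orders.

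We assume that each site holds at most $n_{\max}$ particles. This covers spin-$1/2$ fermions ($n_{\max}=2$) and hard-core bosons ($n_{\max}=1$) at any density. It also covers bosons with an occupation cutoff, or with at most $n_{\max}$ particles in total. The target is
\be
\hat H_\star=J\hat h[u^\star]+U_\star\hat D,\quad \max_b|u_b^\star|<u_0\equiv\frac{1}{10(2n_{\max}-1)},\label{target}
\ee
where $u^\star$ is periodic under a sublattice $\Gamma\subset(4\mathbb Z)^2$ of finite index. The system occupies a finite region $\Lambda$, or a torus compatible with $\Gamma$.

\emph{Theorem 3. Fix $u^\star$, $n_{\max}$ and $p\ge1$. For every sufficiently large integer $\ell$, there is a $K$ with the following property. Whenever Eq.~\eqref{resU} holds, some $\Gamma$-periodic resonant modulation of size $K$ gives}
\be
\big\|\hat{\mathcal U}(t)-e^{-it\hat H_\star}\big\|\le C\,|\Lambda|\,Jt\,(JT)^p\label{global}
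\ee
\emph{at all times $t=T,2T,\dots$ The constant $C$ depends only on $p$ and $n_{\max}$. The waveform depends on $U_\star/\omega$, but not on $J$ or $\Lambda$. For a local observable $\hat O$, even in the fermion operators, the two Heisenberg evolutions at these times differ in norm by at most}
\be
C_O\,Jt\,\big(1+Jt+|\log JT|\big)^2(JT)^p ,\label{local}
\ee
\emph{with $C_O$ independent of $\Lambda$, $J$, $T$ and $t$.}

In particular, the Fermi-Hubbard model with any rational flux, and any tunneling amplitude below $J/30$, is obtained to every order. The bounds hold for all initial states.

\subsection{The unitary transformation}

We decompose $\hat B_b=\sum_{|k|<n_{\max}}\hat B_b^{(k)}$, where $\hat B_b^{(k)}$ changes $\hat D$ by $k$. Set $\lambda=JT$, $\mu=U_\star T$ and $\Omega=UT=2\pi\ell+\mu$. Writing
\be
\hat{\mathcal U}(t)=\hat R^\dagger(t)\,e^{-iUt\hat D}\,\hat Z(\tau),\label{micro}
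\ee
we find
\be
\partial_\tau\hat Z=i\lambda\sum_{b,k}\big(\gamma_{b,k}\hat B_b^{(k)}+\hc\big)\hat Z,\quad \gamma_{b,k}=w_be^{ik\Omega\tau}.\label{Zeq}
\ee
Similarly, $e^{-it\hat H_\star}=e^{-iU_\star t\hat D}\hat Z_\star(\tau)$, where $\hat Z_\star$ obeys Eq.~\eqref{Zeq} with $\gamma^\star_{b,k}=u_b^\star e^{ik\mu\tau}$. At $t=T$, the prefactors of $\hat Z$ and $\hat Z_\star$ are both equal to $e^{-i\mu\hat D}$. It is thus enough to match $\hat Z(1)$ with $\hat Z_\star(1)$.

By periodicity, Eq.~\eqref{Zeq} takes the form $\partial_\tau\hat Z=\lambda\sum_\nu\gamma_\nu(\tau)\hat G_\nu\hat Z$, with finitely many anti-Hermitian operators $\hat G_\nu$. The $\gamma_\nu$ are the real and imaginary parts of the $\gamma_{b,k}$ in one unit cell. We replace the $\lambda\hat G_\nu$ by non-commuting symbols $e_\nu$, and discard all words of more than $p$ letters. This defines a finite-dimensional Banach algebra, whose norm $|\cdot|$ is the sum of the moduli of the coefficients.

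Let $\Sigma[\gamma]$ be the solution of the evolution equation at $\tau=1$ in this algebra. Its logarithm lies in the Lie algebra $\mathfrak g$ generated by the $e_\nu$ \cite{Chen}. We will arrange that
\be
\Sigma[\gamma]=\Sigma[\gamma^\star].\label{match}
\ee
The Dyson series of $\hat Z(1)$ and $\hat Z_\star(1)$ then agree through order $\lambda^p$, on every $\Lambda$.

\subsection{The correcting pulses}

We use the commutator construction of geometric control theory \cite{Chow,Lafferriere}. There are indices $\nu_1,\dots,\nu_N$ and continuous real functions $s_j$ on $\mathfrak g$, with $s_j(0)=0$, such that
\be
e^X=e^{s_N(X)e_{\nu_N}}\cdots e^{s_1(X)e_{\nu_1}}\quad\text{for all }X\in\mathfrak g.\label{section}
\ee
To see this, suppose that $X$ starts at degree $r$, and expand its lowest part in a fixed basis of nested brackets. Consider one bracket, with coefficient $\xi$. Up to higher degrees, it is produced by the corresponding nested group commutator, with parameter $\text{sgn}(\xi)|\xi|^{1/r}$ for the first letter and $|\xi|^{1/r}$ for the others. Dividing $e^X$ by all these commutators leaves an element whose logarithm starts at degree $r+1$. Every operation is continuous in $X$, and the procedure ends at $r=p$.

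Choose $\eta>0$ such that $\max_b|u_b^\star|\le(1-\eta)u_0$. We define a reference path $\gamma^X$ in two parts. On $[0,1-\eta]$, it equals $\gamma^\star(\tau/(1-\eta))/(1-\eta)$. On the remaining interval, it consists of $N$ consecutive square pulses, of duration $\eta/N$ and height $Ns_j(X)/\eta$ in the direction $\nu_j$. By construction,
\be
\Sigma[\gamma^X]=e^X\,\Sigma[\gamma^\star].\label{ref}
\ee
We fix $\rho_0>0$ so small that $|\gamma^X_{b,k}|\le u_0$ whenever $|X|\le\rho_0$. The total variation of $\gamma^X$ is then bounded uniformly in $X$ and in $|\mu|\le\pi$.

\subsection{Cancelling the corrections}

The components $\hat B_b^{(k)}$ rotate at different frequencies, so each of them can be addressed by its own sideband. We apply Lemma~1 to
\be
u_b(\tau)=\sum_k\gamma^X_{b,k}(\tau)\,e^{-ik\Omega\tau},
\ee
which obeys $|u_b|\le1/10$ by the definition of $u_0$. The resulting coefficients $\gamma_{b,k}=w_be^{ik\Omega\tau}$ satisfy
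\be
\Big|\int_0^\tau\big(\gamma_{b,k}-\gamma_{b,k}^X\big)\dd\tau'\Big|\le(1+n_{\max}\Omega)\,\delta+\frac C\Omega .\label{side}
\ee
Both terms follow from an integration by parts. The first comes from $w_b-u_b$, and the second from the other sidebands. The right-hand side can be made arbitrarily small, by taking first $\ell$ large and then $\delta$ small.

The coefficients $\gamma$ and $\gamma^X$ are bounded independently of $\ell$ and $\delta$. By Lemma~2 and Eq.~\eqref{ref}, we can therefore ensure that
\be
f(X)=\log\big(\Sigma[\gamma]\,\Sigma[\gamma^\star]^{-1}\big)\in\mathfrak g
\ee
obeys $|f(X)-X|\le\rho_0$, for all $|X|\le\rho_0$ and $|\mu|\le\pi$. The function $f$ is continuous, by Lemma~1. Brouwer's theorem, applied to $X\mapsto X-f(X)$, gives a point where $f(X)=0$. This is Eq.~\eqref{match}. The Appendix deduces Eqs.~\eqref{global} and \eqref{local} from it, which completes the proof of Theorem~3.

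\subsection{The tunneling amplitude and the micro-motion}

For $n_{\max}=1$, which includes the single-particle problem, $\hat D$ vanishes and no sidebands are needed. The restriction on $u^\star$ can then be relaxed. Take any spatially periodic resonant modulation, with average amplitudes $\bar w_b$, and set $u^\star_b=(1-\eta)\bar w_b$. On $[0,1-\eta]$, replace the windows of Section~\ref{s:local} by $M$ compressed copies of this modulation. Equation~\eqref{weak} still holds for large $M$, and the rest of the proof is unchanged. The two-site superlattice schemes of Ref.~\cite{GDAC} can thus be corrected to any order, for such particles, at the price of an arbitrarily small fraction of their tunneling amplitude.

The micro-motion keeps a simple form. Within one period, the factor $\hat Z(\tau)$ in Eq.~\eqref{micro} changes a local observable by $O(JT)$. The dominant contribution, $\hat R^\dagger(t)e^{-iUt\hat D}$, is a product of on-site phases and does not affect site occupations.

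\section{Conclusions}\label{s:concl}

We have shown that resonant on-site modulations control the effective Hamiltonian well beyond its leading term. Without interactions, any flux pattern is produced with an accuracy $\varepsilon$ at a cost polylogarithmic in $1/\varepsilon$. With an off-resonant Hubbard interaction, the sum rule \eqref{sumrule} limits every flux-generating scheme to second order. Tuning the interaction to a high enough harmonic of the drive restores every order.

Theorems~1 and 3 are existence results. The waveforms are site dependent and are defined by fixed points. The exponents in Theorem~1 are not optimized, and Eq.~\eqref{polylog} describes an asymptotic scaling rather than present experiments. We have also assumed a single band, so that $K\omega$ and $U$ must remain small compared with the gap to higher bands.

Several questions remain. The polynomial cost of Theorem~1 includes a polynomial reduction of the tunneling. Theorem~3 keeps the tunneling fixed, but we have no polynomial bound on its parameters $K$ and $\ell$. We do not know whether both advantages can be combined, or whether $\ell=1$ already allows every order. Bosons at finite density and without an occupation cutoff are not covered by Theorem~3.

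\appendix
\section*{Appendix: Error estimates}

\emph{Proof of Lemma 2.} Let $F(\tau)=\int_0^\tau(f_1-f_0)$. Since $\partial_\tau(W^{-1}Z)=W^{-1}(f_1-f_0)Z$, an integration by parts gives
\be
W^{-1}Z-1=W^{-1}FZ+\int_0^\tau W^{-1}(f_0F-Ff_1)Z\,\dd\tau' .\notag
\ee
Let $\kappa=\sup_\tau|W^{-1}Z-1|$, so that $|Z|\le\beta(1+\kappa)$. Then
\be
\kappa\le\beta^2a\delta(1+2a)(1+\kappa)\le3a^2\beta^2\delta\,(1+\kappa).\notag
\ee
The claim follows, because $3a^2\beta^2\delta\le1/2$.

\emph{Proof of Eqs.~\eqref{global} and \eqref{local}.} The operator $\hat\Xi=\hat Z_\star(1)^{-1}\hat Z(1)$ is obtained by following $\gamma$ and then retracing $\gamma^\star$ backwards. It is thus the endpoint of a unitary evolution $\hat\Xi_s$, $0\le s\le2$, with generator $\lambda\sum_b\hat g_b(s)$. Each $\hat g_b$ acts on one link, and its norm is bounded in terms of $n_{\max}$. Duhamel's formula gives
\be
\hat\Xi^{-1}\partial_\lambda\hat\Xi=\sum_b\int_0^2\hat\Xi_s^{-1}\,\hat g_b(s)\,\hat\Xi_s\,\dd s .\label{duhamel}
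\ee
We iterate the Heisenberg equation $p$ times in each term. The result is a polynomial in $\lambda$ of degree less than $p$, plus a remainder. The remainder is $\lambda^p$ times an integral of unitarily conjugated nested commutators. Only connected sequences of $p+1$ links starting from $b$ contribute to it, so its norm is at most $C\lambda^p$, independently of $\Lambda$.

By Eq.~\eqref{match}, the left-hand side of Eq.~\eqref{duhamel} is $O(\lambda^p)$ as $\lambda\to0$. The polynomial parts therefore add up to zero. Hence $\|\partial_\lambda\hat\Xi\|\le C|\Lambda|\lambda^p$ for all $\lambda$, and $\|\hat\Xi-1\|\le C|\Lambda|\lambda^{p+1}$. Summing over the $t/T$ periods gives Eq.~\eqref{global}.

For local observables we use the Lieb-Robinson bound \cite{NSY,NSYf}, in the following form. Consider arbitrary time-dependent on-site terms, and link terms of norm $O(J)$. Deleting all the links farther than $r$ from the support of $\hat O$ changes its evolution by at most $C_OJt(1+r)e^{vt-r}$, where $v=O(J)$. We apply this to both evolutions, with $r=\lceil vt+p|\log\lambda|\rceil$. The waveform does not depend on $\Lambda$, so Eq.~\eqref{global} holds on the remaining region, which has at most $C_O(1+r)^2$ sites. Adding the three errors gives Eq.~\eqref{local}.

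\end{document}
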